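# Charmless Decays $B_u\to VV$: Angular Distributions, Direct CP Violation and the Unitarity Triangle without Normalization Input

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive relations that determine the CKM phase from time-independent angular distributions of $B^\pm\to VV$ decays. They require neither factorization nor a comparison of $b\to s$ and $b\to d$ branching ratios, and they retain electroweak penguins and annihilation. Each strange mode, such as $K^{*+}\rho^0$, is paired with its U-spin partner, and the hadronic parameters are eliminated between polarizations. Three closed formulas result:

1. a line in the $(\bar\rho,\bar\eta)$ plane, valid for arbitrary U-spin breaking in the magnitudes of all tree and penguin amplitudes if their relative strong phases are symmetric;
2. a second line, valid for an arbitrary complex, polarization-independent breaking of the tree-to-penguin ratio;
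3. a sum rule for $\sin2\theta_C\sin\delta$, valid when that ratio is symmetric.

An arbitrary complex normalization factor for each polarization cancels in all three. For the LHCb central values in $K^{*+}\rho^0$, the existing direct-CP method has no solution, while the sum rule confines the longitudinal asymmetry of the partner amplitude to between $-0.23$ and $-0.03$. The $b\to d$ measurements needed for a numerical value of $\gamma$ are not yet available.

---

**1.** Direct CP violation in charmless $B\to VV$ decays can now be studied one polarization at a time. LHCb [1] has found $A_{CP}=0.507\pm0.062\pm0.024$ in $B^+\to K^{*+}\rho^0$ and has measured the three polarization amplitudes for both charges. Flavor symmetry, however, describes these decays poorly. The longitudinal fraction is about 0.6 in $B_d\to K^{*0}\bar K^{*0}$ and 0.16 in its U-spin partner, and a global fit in the SU(3) limit fails by more than $7\sigma$ [2,3]. A method for weak phases must therefore tolerate large, polarization-dependent symmetry breaking.

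Tseng and Chiang [4] calculated the angular distributions of the eight $B_u\to VV$ modes in generalized factorization and recommended $K^*\rho$ and $\rho\omega$ for determining $\gamma$ and $\alpha$. Later calculations [5] refine such predictions but depend on models for power corrections. Among symmetry methods, the closest to ours are those of Atwood and Soni, who eliminated unobservable phases by comparing polarizations [6] and extracted angles from direct CP violation alone [7]. The latter method neglects electroweak penguins and normalizes the penguin by SU(3). Soni and Suprun [8] kept all topologies in a U-spin fit to charged $B$ rates, which assumes symmetric normalizations. Fleischer's U-spin strategy [9] lets normalizations cancel, and gives $\gamma=(65^{+11}_{-7})^\circ$ from CP asymmetries alone [10]. That determination needs time-dependent $B_d$ and $B_s$ measurements and assumes a nearly symmetric modulus of the penguin-to-tree ratio.

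In this letter we show that charged $B$ decays determine the CKM phase without time dependence, without a symmetry normalization and without neglecting electroweak penguins. In two of our three relations the modulus of the penguin-to-tree ratio is also left free. To our knowledge no earlier method combines these properties. The improvement lies in the assumptions needed, and we do not claim a more precise present value of $\gamma$.

**2.** We first fix the framework. Let $\lambda_p^q=V_{pb}^*V_{pq}$ with $q=d,s$, and take the operators $O_i$ and Wilson coefficients $c_i$ as in [4]. Define

$$
\tau^q=\lambda_u^q-\kappa\lambda_t^q,\qquad \kappa=\frac32\,\frac{c_9+c_{10}}{c_1+c_2}\simeq-0.013 .
$$

By CKM unitarity, the $B^+$ and $B^-$ amplitudes for polarization $h=0,\parallel,\perp$ are

$$
A_h^q=\tau^qT_h^q+\lambda_c^qP_h^q,\qquad \bar A_h^q=\tau^{q*}T_h^q+\lambda_c^{q*}P_h^q ,\tag{1}
$$

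where the CP sign of $\bar A_\perp$ has been absorbed. We call $T$ and $P$ the tree and the penguin, but they contain every topology and all final-state interactions.

For ideal $\omega$–$\phi$ mixing, the exchange $d\leftrightarrow s$ pairs the amplitudes as follows [8]:

$$
\begin{aligned}
K^{*+}\rho^0&\leftrightarrow\tfrac12(\rho^+\rho^0+\rho^+\omega)-\tfrac1{\sqrt2}\rho^+\phi, &\quad
K^{*+}\phi&\leftrightarrow\tfrac1{\sqrt2}(\rho^+\omega-\rho^+\rho^0),\\
K^{*+}\omega&\leftrightarrow\tfrac12(\rho^+\rho^0+\rho^+\omega)+\tfrac1{\sqrt2}\rho^+\phi, &
K^{*0}\rho^+&\leftrightarrow K^{*+}\bar K^{*0}.
\end{aligned}\tag{2}
$$

The relative phases in these sums are observable through $\rho$–$\omega$ interference in $\pi^+\pi^-$ [11] and $\omega$–$\phi$ interference in $\pi^+\pi^-\pi^0$. The sum of the two pairs on the left does not involve the $\phi$.

For any pair with nonzero $T$ and $P$, the most general U-spin breaking is

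$$
P_h^s=D_hP_h^d,\qquad T_h^s=D_h\,\xi_h\,T_h^d ,\tag{3}
$$

with $D_h$ and $\xi_h$ complex. The symmetry limit is $D_h=\xi_h=1$. It holds for the electroweak and photon penguins too, because $d$ and $s$ have equal charges. **The $D_h$ are arbitrary throughout this letter.**

Two of our relations use the longitudinal $\rho^+\rho^0$ amplitude as a phase reference. This state has $I=2$, so only $\Delta I=3/2$ operators contribute. Up to $\Delta I=1/2$ terms, $O_9=\frac32O_2^u$, $O_{10}=\frac32O_1^u$ and $O_1^u=O_2^u$. Neglecting the small $c_{7,8}$, one obtains the known isospin result [12]

$$
A_0(\rho^+\rho^0)\propto\tau^d .\tag{4}
$$

This is the reason for the choice of $\tau^q$.

We have $\lambda_u^d/\lambda_c^d=-(\bar\rho+i\bar\eta)$ and $\lambda_u^s/\lambda_c^s=\epsilon(\bar\rho+i\bar\eta)$. Here $\epsilon\simeq\tan^2\theta_C=0.053$, and we drop its phase, which is below $10^{-3}$. Taking $\bar\eta>0$, write $\tau^d/\lambda_c^d=-z_de^{i\gamma_d}$ and $\tau^s/\lambda_c^s=z_se^{i\gamma_s}$ with $z_q>0$. With $k=-\kappa/(1+\kappa)$,

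$$
\cot\gamma_d=\frac{\bar\rho+k}{\bar\eta},\qquad
\cot\gamma_s=\frac{\bar\rho-k/\epsilon}{\bar\eta},\qquad
\frac{z_s}{z_d}=\epsilon\,\frac{\sin\gamma_d}{\sin\gamma_s}.\tag{5}
$$

Numerically $k/\epsilon\simeq0.25$. Both angles reduce to $\gamma$ for $\kappa=0$. The hadronic parameters are

$$
p_h^s=z_s\frac{T_h^s}{P_h^s},\qquad p_h^d=-z_d\frac{T_h^d}{P_h^d},\qquad \theta_h^q=\arg p_h^q ,
$$

so that $p_h^s=-(z_s/z_d)\,\xi_h\,p_h^d$.

**3.** We next identify what the angular distributions measure. An amplitude analysis gives the $A_h$ and the $\bar A_h$, each set up to an overall phase. We assume that the discrete phase ambiguity is resolved by interference with other partial waves, as in [1]. The ratios $w_h=\bar A_h/A_h$ are then known up to a common phase. Define

$$
a_h=\frac{|w_h|^2-1}{|w_h|^2+1},\qquad g_h=\frac{2w_h}{|w_h|^2+1}.\tag{6}
$$

Thus $a_h$ is the rate asymmetry, $\arg g_h$ is the CP-violating phase difference, and $|g_h|^2=1-a_h^2$. The $D_h$ have already cancelled. From Eq. (1),

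$$
w=e^{i\psi}\,\frac{1+e^{-i\varphi}p}{1+e^{i\varphi}p}.\tag{7}
$$

For the strange mode, $\varphi=\gamma_s$ and $\psi$ is unknown. For its partner we divide the amplitudes of each charge by the reference (4) of that charge, which gives $\varphi=\gamma_d$ and $\psi=2\gamma_d$.

Equation (7) can be solved for $p$ at any $\varphi$ and $\psi$. Hence neither $K^*\rho$ nor $\rho\omega$ alone determines an angle, however large the interference [7]. Both $\psi$ and the angle must be fixed, which takes two real conditions.

Let $\Sigma=2(1+|p|^2)+4\,\mathrm{Re}\,p\cos\varphi$. Multiplying out Eq. (7) gives

$$
\Sigma\,a=4\sin\varphi\,\mathrm{Im}\,p,\qquad
\Sigma\,e^{i(\varphi-\psi)}g=2\left(e^{i\varphi}+e^{-i\varphi}|p|^2+2\,\mathrm{Re}\,p\right).
$$

The real part of the second equation is $\Sigma\cos\varphi+4\sin^2\!\varphi\,\mathrm{Re}\,p$. Multiplied first by $e^{i\varphi}$, it has real part $\Sigma-4\sin^2\varphi$. For $a\ne0$ it follows that

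$$
\mathrm{Re}\big(e^{i(\varphi-\psi)}g\big)=\cos\varphi+a\sin\varphi\cot\theta ,\tag{8}
$$

$$
1-\mathrm{Re}\big(e^{i(2\varphi-\psi)}g\big)=\frac{a\sin\varphi}{\mathrm{Im}\,p}.\tag{9}
$$

Equation (8) does not contain $|p|$, and it is linear in $g$.

To exploit the linearity, form three weights from the strange mode:

$$
b_0=\mathrm{Im}(g_\parallel^{s*}g_\perp^s),\qquad b_\parallel=\mathrm{Im}(g_\perp^{s*}g_0^s),\qquad b_\perp=\mathrm{Im}(g_0^{s*}g_\parallel^s).
$$

They are independent of $\psi$. They satisfy $\sum_hb_hg_h^s=0$, since the real and imaginary parts of this sum are determinants with a repeated row. Their sum is twice the oriented area of the triangle with vertices $g_h^s$. When that area is nonzero we write

$$
\langle f\rangle=\sum_hb_hf_h\Big/\sum_hb_h .
$$

Now suppose that $\mathrm{Re}(Zg_h^s)=L_h$ for some complex $Z$. Then

$$
\langle L\rangle=0,\qquad |L_1g_2^s-L_2g_1^s|=|Z|\,\big|\mathrm{Im}(g_1^{s*}g_2^s)\big| ,\tag{10}
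$$

where 1 and 2 are any two polarizations. The second identity follows from $L_1g_2-L_2g_1=iZ^*\,\mathrm{Im}(g_1^*g_2)$.

**4.** We now derive the three relations. Relations I and II apply to the three pairs in (2) that contain $\rho^+\rho^0$, and relation III applies to all four. In I and III we assume nonzero asymmetries and use

$$
R_h=-a_h^s/a_h^d .
$$

*Relation I: arbitrary breaking of all magnitudes.* Define the observables $x_h=R_h(1-\mathrm{Re}\,g_h^d)$ and $y_h=R_h\,\mathrm{Im}\,g_h^d$. If the $\xi_h$ are real and otherwise arbitrary, then

$$
\boxed{\ \cot\gamma_s+\langle x\rangle\cot\gamma_d=\langle y\rangle\ }\tag{11}
$$

To prove this, apply Eq. (8) to the two modes:

$$
a_h^d\cot\theta_h^d=\mathrm{Im}\,g_h^d-(1-\mathrm{Re}\,g_h^d)\cot\gamma_d ,\tag{12}
$$

$$
\mathrm{Re}(Zg_h^s)=\cot\gamma_s+a_h^s\cot\theta_h^s,\qquad Z=\frac{e^{i(\gamma_s-\psi)}}{\sin\gamma_s}.\tag{13}
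$$

Together they give, with no symmetry assumption,

$$
\mathrm{Re}(Zg_h^s)=L_h+a_h^s(\cot\theta_h^s-\cot\theta_h^d),\qquad L_h=\cot\gamma_s+x_h\cot\gamma_d-y_h .\tag{14}
$$

For real $\xi_h$ the two cotangents are equal, and the first identity in (10) gives Eq. (11). For complex $\xi_h$, the exact correction to the right side of (11) is $-\langle a^s(\cot\theta^s-\cot\theta^d)\rangle$.

By Eq. (5), the result is a straight line,

$$
(1+\langle x\rangle)\,\bar\rho-\langle y\rangle\,\bar\eta=k/\epsilon-k\langle x\rangle .\tag{15}
$$

The coefficient $\langle x\rangle$ is measured, but its size is easily found. For a common real $\xi$, Eq. (9) gives

$$
x_h=\nu\Big[1-\mathrm{Re}\big(e^{i(2\gamma_s-\psi)}g_h^s\big)\Big],\qquad \nu\equiv\xi\epsilon\,\frac{\sin^2\gamma_d}{\sin^2\gamma_s},
$$

so that $\langle x\rangle=\nu\simeq0.05\,\xi$. For $\xi$ near one the line crosses the axis at $\bar\rho\simeq0.24$, like the constraint from $B\to K\pi\pi$ [13]. That point lies inside the circle of radius $0.38$ fixed by $|V_{ub}/V_{cb}|$. The line therefore meets the circle exactly once with $\bar\eta>0$, which determines $\gamma$, $\alpha$ and the sign of $\bar\rho$.

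With only two polarizations, the second identity in (10) gives a conic in $(\bar\rho,\bar\eta)$:

$$
|L_1g_2^s-L_2g_1^s|^2=(1+\cot^2\gamma_s)\,\big[\mathrm{Im}(g_1^{s*}g_2^s)\big]^2 .\tag{16}
$$

This uses only the two conditions $\mathrm{Im}\,\xi_1=\mathrm{Im}\,\xi_2=0$.

If $\mathrm{Im}(g_1^{s*}g_2^s)\neq0$, the conic exhausts the information in these two polarizations. Indeed, at any of its points the equations $\mathrm{Re}(Zg_h^s)=L_h$ define a $Z$ of modulus $1/\sin\gamma_s$, and hence a phase $\psi$. Equation (7) then supplies amplitudes that fit the data, and Eq. (14) shows that their $\xi_h$ are real.

*Relation II: arbitrary common complex breaking.* Let $\xi_h=\xi$ be any nonzero complex number, and define the observables

$$
Y_h=i\,\frac{w_h^d+1}{w_h^d-1}.
$$

If the three $Y_h$ are distinct, there is a unique fractional linear function that takes each $Y_h$ to $w_h^s$. Let $Y_z$ be its zero and $Y_p$ its pole. Then

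$$
\nu=\frac{2i}{Y_z-Y_p},\qquad
\boxed{\ \cot\gamma_s+\mathrm{Re}\,\nu\,\cot\gamma_d=\mathrm{Re}\left[i\,\frac{Y_z+Y_p}{Y_z-Y_p}\right]}\tag{17}
$$

For the proof, Eq. (7) gives $Y_h=\cot\gamma_d+p_h^d/\sin\gamma_d$. Therefore

$$
p_h^s=-\nu\sin\gamma_s\,(Y_h-\cot\gamma_d),
$$

with $\nu$ as above but now complex. Inserting this in Eq. (7) shows that $w^s$ is a fractional linear function of $Y$, with

$$
Y_z=\cot\gamma_d+\frac{e^{i\gamma_s}}{\nu\sin\gamma_s},\qquad Y_p=\cot\gamma_d+\frac{e^{-i\gamma_s}}{\nu\sin\gamma_s}.
$$

The difference and the sum of these expressions give Eq. (17).

This is again a line in the $(\bar\rho,\bar\eta)$ plane, and the breaking $\xi$ is now an output. A common rescaling of the $w_h^s$ moves neither the zero nor the pole. Relation II is thus also independent of the overall production and detection asymmetries.

*Relation III: no reference phase.* If $\xi_h=1$, then

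$$
\boxed{\ \sin^22\theta_C\,\sin^2\delta=\frac{2}{1+\langle R\rangle}\ }\tag{18}
$$

where $\theta_C=\theta_{12}$ and $\delta\simeq\gamma$ are parameters of the standard CKM parametrization. Neither Eq. (4) nor any Wilson coefficient enters. Only the rate asymmetries of the partner amplitude are needed.

The hypothesis does not depend on the choice of $\kappa$ in Eq. (1), so set $\kappa=0$. Then $(A^q,\bar A^q)^T=K_q\,(T^q,P^q)^T$ with

$$
K_q=\begin{pmatrix}\lambda_u^q&\lambda_c^q\\ \lambda_u^{q*}&\lambda_c^{q*}\end{pmatrix},\qquad \det K_s=-\det K_d=2iJ ,
$$

where $J$ is the Jarlskog invariant. Eliminating $T$ and $P$ gives

$$
D_h\begin{pmatrix}A_h^d\\ \bar A_h^d\end{pmatrix}=\begin{pmatrix}u&v\\ v^*&u^*\end{pmatrix}\begin{pmatrix}A_h^s\\ \bar A_h^s\end{pmatrix},\qquad
v=\frac{\lambda_c^d\lambda_u^s-\lambda_u^d\lambda_c^s}{2iJ},\qquad |v|^2-|u|^2=1 .\tag{19}
$$

Unitarity gives $|V_{ud}V_{cs}-V_{us}V_{cd}|=|V_{tb}|$. With $J=c_{12}s_{12}c_{23}s_{23}c_{13}^2s_{13}\sin\delta$ we find exactly

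$$
|v|=\frac{|V_{ub}V_{cb}V_{tb}|}{2|J|}=\frac1{\sin2\theta_C\,|\sin\delta|}.
$$

The difference and the sum of the squared rows of Eq. (19) are

$$
\begin{aligned}
|D_h|^2\big(|\bar A_h^d|^2-|A_h^d|^2\big)&=-\big(|\bar A_h^s|^2-|A_h^s|^2\big),\\
|D_h|^2\big(|\bar A_h^d|^2+|A_h^d|^2\big)&=\big(|\bar A_h^s|^2+|A_h^s|^2\big)\big[C+\mathrm{Re}(Z'g_h^s)\big].
\end{aligned}
$$

Here $C=2|v|^2-1$, and $Z'$ equals $2u^*v$ up to the unobservable phase, so $|Z'|^2=C^2-1$. For $D_h=1$ the first line is the known U-spin theorem for rate differences [14]. Dividing the two lines removes $D_h$:

$$
R_h=C+\mathrm{Re}(Z'g_h^s).\tag{20}
$$

Equation (10) now gives $\langle R\rangle=C$, which is Eq. (18). For two polarizations it gives

$$
|(R_1-C)g_2^s-(R_2-C)g_1^s|^2=(C^2-1)\big[\mathrm{Im}(g_1^{s*}g_2^s)\big]^2 .\tag{21}
$$

The coefficient of $C^2$ is positive whenever $g_1^s\ne g_2^s$, because $|\mathrm{Im}(g_1^*g_2)|\le|g_1||g_2-g_1|$ and $|g_1|<1$. There are thus at most two solutions for $C$.

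Equation (19) also shows the limit of U-spin alone. The strange amplitudes can be chosen freely, and the phases of $u$ and $v$ can be absorbed in unobservable overall phases. All eight modes together therefore measure only one CKM quantity, $\sin2\theta_C|\sin\delta|$. In particular, $\alpha$ requires further input.

*Stability.* Write $p_h=p_h^s$, and vary $\psi$ and $\gamma_s$ at fixed data and fixed $\gamma_d$. Differentiating Eq. (7) gives

$$
2\sin\gamma_s\,dp=(1+2p\cos\gamma_s+p^2)\,d\psi-2p(\cos\gamma_s+p)\,d\gamma_s .
$$

The inferred breaking parameters therefore change by

$$
d\ln\xi_h=N+\frac{X}{p_h}+Wp_h,\qquad X=\frac{d\psi}{2\sin\gamma_s},\qquad W=X-\frac{d\gamma_s}{\sin\gamma_s},\tag{22}
$$

with $N$ real and independent of $h$. By the implicit function theorem, two conditions on the $\xi_h$ fix $\gamma_s$ locally as a function of $\gamma_d$ whenever their variations force $X=W=0$. This happens in the following cases:

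- **Real $\xi_1$ and $\xi_2$**, if $|p_1|\ne|p_2|$ and $\mathrm{Im}\,p_{1,2}\ne0$. The determinant is $\mathrm{Im}\,p_1\,\mathrm{Im}\,p_2\,(|p_2|^{-2}-|p_1|^{-2})$.
- **$\xi_1=\xi_2$**, if $p_1\ne p_2$ and $\mathrm{Im}(p_1p_2)\ne0$. The variation is $(p_1-p_2)[W-X/(p_1p_2)]$, so the hypothesis of II also works with two polarizations.
- **Three $\xi_h$ with a common unknown phase and arbitrary moduli**, if the points $(\mathrm{Im}\,p_h,\mathrm{Im}\,p_h^{-1})$ are not collinear. This hypothesis contains those of I and II.

Suppose the first hypothesis fails by small phases $\Delta_h=\arg\xi_h$. Solving $\mathrm{Im}(X/p_h+Wp_h)=-\Delta_h$ gives the first-order bias of Eq. (16) at fixed $\gamma_d$:

$$
\Delta\gamma_s=\frac{\sin\gamma_s}{|p_1|^2-|p_2|^2}\left[\frac{(1-|p_2|^2)|p_1|^2}{\mathrm{Im}\,p_1}\,\Delta_1-\frac{(1-|p_1|^2)|p_2|^2}{\mathrm{Im}\,p_2}\,\Delta_2\right].\tag{23}
$$

*Consequences of present data.* Table I lists the LHCb central values for $K^{*+}\rho^0$. All numbers below refer to these values, with $(\bar\rho,\bar\eta)=(0.16,0.35)$ and $\sin\theta_C=0.225$. Our relations need CP violation that depends on the polarization, which is absent in the modes of [4] that have a single factorized amplitude. In the data the longitudinal asymmetry differs markedly from the transverse ones. On the other hand, $g_\parallel$ and $g_\perp$ agree within errors, so the two-polarization forms are the ones to use first.

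The same data are a difficulty for the method of [7]. There the penguin amplitude is proportional to $A_h-e^{i\chi}\bar A_h$ for some phase $\chi$, and it must have the polarization of a pure penguin mode. Let $f_h$ be the CP-averaged polarization fractions, and put

$$
f_T=1-f_0,\qquad G_0=f_0g_0,\qquad G_T=f_\parallel g_\parallel+f_\perp g_\perp .
$$

The longitudinal-to-transverse ratio of this penguin is

$$
t=\frac{f_0-\mathrm{Re}(e^{i\chi}G_0)}{f_T-\mathrm{Re}(e^{i\chi}G_T)},\qquad\text{so that}\qquad |f_0-tf_T|\le|G_0-tG_T| .
$$

With $G_0=0.405+0.355i$ and $G_T=0.247+0.118i$, this becomes $0.228-0.119\,t+0.003\,t^2\le0$. Hence $t\ge2.0$, and the pure penguin must have $f_L\ge0.67$. The measured value in $K^{*0}\rho^+$ is $0.48\pm0.08$ [1], so the central values admit no solution. We assign no statistical significance to this mismatch. An effect of this kind can come from the enhanced transverse photon penguin [15], which our amplitudes include.

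Our relations in turn constrain the partner amplitude in the first pair of (2). Equation (20) implies $|R_h-C|\le|g_h^s|\sqrt{C^2-1}$. With $C=11.6$ and $|g_0^s|=0.748$, the hypothesis $\xi_0=1$ gives

$$
-0.23\lesssim a_0^d\lesssim-0.03\tag{24}
$$

for any $D_0$. The bound is sharp, since the phase of $Z'$ is unconstrained.

Similarly, Eq. (13) with $\cot\gamma_s=-0.257$ gives

$$
-0.78\le\cot\theta_0^s\le1.55 .\tag{25}
$$

Without any flavor symmetry, the longitudinal strong phase thus lies between $33^\circ$ and $128^\circ$ modulo $180^\circ$. For any real $\xi_0$, the same interval must contain the observable $\cot\theta_0^d$ of Eq. (12).

**5.** In this letter we have turned the suggestion that $K^*\rho$ and $\rho\omega$ probe the unitarity triangle into explicit determinations that do not rely on factorization. The results are these:

- Equation (11) fixes a line in the $(\bar\rho,\bar\eta)$ plane with the magnitudes of all twelve tree and penguin amplitudes of a pair left free. Together with $|V_{ub}/V_{cb}|$, it gives $\gamma$, $\alpha$ and the sign of $\bar\rho$.
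- Equation (17) does the same for an arbitrary common complex breaking of the tree-to-penguin ratio, and measures that breaking.
- Equation (18) gives $\sin2\theta_C|\sin\delta|$ under strictly weaker assumptions than the U-spin limit used in [8]. No other CKM information follows from U-spin alone in these modes.
- Two polarizations and two real symmetry conditions suffice, up to discrete ambiguities.
- Equations (24) and (25) are predictions that future $b\to d$ analyses can test.

We close with the remaining uncertainties.

- Each relation retains a hypothesis on the $\xi_h$, defined in the basis (1), and we have not bounded its violation in QCD. As an illustration, take $\psi=0$ in the phase convention of Table I. Then $p_0\simeq0.59\,e^{i120^\circ}$ and $p_\perp\simeq0.28\,e^{i141^\circ}$, and Eq. (23) gives $\Delta\gamma_s\simeq2.2\,\Delta_0-1.0\,\Delta_\perp$. A phase breaking of about $30^\circ$, as indicated in $B\to\pi\pi,KK$ [10], would spoil relation I. If common to the polarizations, it would leave relation II intact. Comparing the three relations tests these hypotheses.
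- The reference (4) neglects $O_{7,8}$, photon exchange in the longitudinal amplitude, isospin breaking and the $I=1$ component allowed by the $\rho$ width [16]. A 10% change in $\kappa$ moves the intercept of (15) by about 0.024. Relation III is free of these effects, but it loses sensitivity as $\delta$ approaches $90^\circ$.
- We know of no measurement of the $b\to d$ observables required. They involve $\rho$–$\omega$ interference and small transverse amplitudes, or else the rare mode $K^{*+}\bar K^{*0}$. We have not estimated the necessary statistics. The purpose of such a measurement would be to compare a penguin-sensitive value of $\gamma$ with the tree-level value, which is known to about $3^\circ$ [17].

**References**

[1] LHCb Collaboration, Phys. Rev. Lett. 136, 021803 (2026), arXiv:2508.13563, and references therein.

[2] D. Choudhury, S. Kumbhakar, A. Kundu and S. Nandi, arXiv:2601.05324.

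[3] B. Bhattacharya, M. Bouchard, A. Jean, D. London and I. Ray, arXiv:2607.27202.

[4] B. Tseng and C.-W. Chiang, preprint IP-ASTH-05-99 (May 1999).

[5] M. Beneke, J. Rohrer and D. Yang, Nucl. Phys. B 774, 64 (2007); J. Chai et al., arXiv:2607.22093.

[6] D. Atwood and A. Soni, Phys. Rev. D 59, 013007 (1999), hep-ph/9805212.

[7] D. Atwood and A. Soni, hep-ph/0106083.

[8] A. Soni and D. A. Suprun, hep-ph/0511012; hep-ph/0609089.

[9] R. Fleischer, Phys. Lett. B 459, 306 (1999); Phys. Rev. D 60, 073008 (1999).

[10] R. Fleischer, R. Jaarsma and K. K. Vos, arXiv:2211.08346.

[11] R. Enomoto and M. Tanabashi, Phys. Lett. B 386, 413 (1996); S. Gardner, H. B. O'Connell and A. W. Thomas, Phys. Rev. Lett. 80, 1834 (1998).

[12] A. J. Buras and R. Fleischer, Eur. Phys. J. C 11, 93 (1999); M. Gronau, D. Pirjol and T.-M. Yan, Phys. Rev. D 60, 034021 (1999).

[13] M. Ciuchini, M. Pierini and L. Silvestrini, Phys. Rev. D 74, 051301 (2006); M. Gronau, D. Pirjol, A. Soni and J. Zupan, Phys. Rev. D 75, 014002 (2007).

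[14] M. Gronau, Phys. Lett. B 492, 297 (2000).

[15] M. Beneke, J. Rohrer and D. Yang, Phys. Rev. Lett. 96, 141801 (2006).

[16] A. F. Falk, Z. Ligeti, Y. Nir and H. Quinn, Phys. Rev. D 69, 011502 (2004).

[17] M. Merk and N. Tuning, arXiv:2605.03745.

**Table I.** Central values of the $B^\pm\to K^{*\pm}\rho^0$ couplings from Table 2 of [1], and the quantities derived from them. The statistical errors are 0.08–0.14 on $a_h$ and about 0.2 rad on $\arg g_h$.

| $h$ | $A_h$ | $\bar A_h$ | $f_h$ | $a_h$ | $g_h$ |
|---|---|---|---|---|---|
| $0$ | $0.1641+0.0242i$ | $0.2392+0.2811i$ | $0.720$ | $0.664$ | $0.563+0.493i$ |
| $\parallel$ | $-0.1289+0.0297i$ | $-0.1203-0.0308i$ | $0.145$ | $-0.063$ | $0.887+0.458i$ |
| $\perp$ | $-0.1021+0.0246i$ | $-0.1385-0.0246i$ | $0.135$ | $0.284$ | $0.878+0.384i$ |
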